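\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{innercustom}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustom{#1}\innercustom}{\endinnercustom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
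\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Matrix counterexamples to the Smith-Ward problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scherer and Harris recently constructed three-dimensional operator systems without the lifting property (LP) inside infinite-dimensional $C^*$-algebras. We show that the operator system of the $3\times3$ Jordan block already fails the LP. Moreover, it detects nuclearity of unital $C^*$-algebras, and its dual detects the weak expectation property. Neither its dimension nor the size of the matrix can be lowered. The same conclusions hold for almost every matrix of each size at least three. These results come from a dichotomy that decides the LP for all $3\times3$ matrices, all normal matrices, and more generally all matrices whose Kippenhahn polynomial has no repeated nonlinear factor.
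\end{abstract}

\maketitle

\section{Introduction}

For an element $T$ of a unital $C^*$-algebra, the \textbf{$n$-th matrix range} $W^n(T)$ is the set of images of $T$ under unital completely positive (ucp) maps into $M_n$. Together these sets determine the operator system $\cS_T=\spn\{I,T,T^*\}$. Write $\dot X$ for the image of $X\in\cB(\ell^2)$ in the Calkin algebra $\cQ$. Smith and Ward \cite{SW80} asked whether every $X$ has a compact perturbation whose matrix ranges all agree with those of $\dot X$. Equivalently, does every three-dimensional operator system have the \textbf{lifting property} (LP), meaning that its ucp maps into quotient $C^*$-algebras have ucp lifts \cite{Pa82,Ka14}?

Scherer \cite{Sch26} gave a counterexample inside $M_4(C_r^*(\bF_2))$. Harris \cite{Ha26} then found one in matrices over every finitely generated unital $C^*$-algebra without the local lifting property, and Tian \cite{Ti26} reduced the matrix size in the underlying hyperrigidity theorem. In these examples the failure of the LP is inherited from an infinite-dimensional $C^*$-envelope. Inside matrix algebras, the smallest examples without the LP that we know of in the literature have dimension four \cite{Ka14,Ka15}.

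An operator system $\cS$ is a \textbf{nuclearity detector} if the unital $C^*$-algebras $\cA$ with $\cS\otimes_{\min}\cA=\cS\otimes_{\max}\cA$ are exactly the nuclear ones. It is a \textbf{WEP detector} if they are exactly those with the weak expectation property, and it is \textbf{$C^*$-nuclear} if equality holds for all $\cA$. Kavruk \cite{Ka15} found a four-dimensional nuclearity detector $\cW_{3,2}\subseteq M_6$. Harris \cite[Theorem~4.2]{Ha26} obtained a three-dimensional one in matrices over the universal $C^*$-algebra $C_u^*(\cW_{3,2})$. He asked for a more explicit example, and whether the dual of his example is a WEP detector. We find the smallest possible example.

\begin{customtheorem}{\ref{theorem: small}}
If $T\in M_2$, then $\cS_T$ has the LP. If $T\in M_3$, then $\cS_T$ fails the LP if and only if $T$ is irreducible and the boundary of $W^1(T)$ contains no line segment. In that case $\cS_T$ is a nuclearity detector and $\cS_T^d$ is a WEP detector. In particular, this holds for
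\[ J_3=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix}.\]
\end{customtheorem}

This is a case of a classification in all sizes. Call a three-dimensional operator system $\cS\subseteq M_k$ \textbf{regular} if its positive cone $\cS^+$ is polyhedral, or if some $x\in\cS^+$ has a one-dimensional kernel that is not spanned by a joint eigenvector of $\cS$. For $\cS_T$, this says that $W^1(T)$ is a polygon, or that for at least one $\theta$ the largest eigenvalue of $\re(e^{i\theta}T)$ is simple and its eigenspace does not reduce $T$. It holds whenever the Kippenhahn polynomial $\det(z_0I+z_1\re T+z_2\operatorname{Im}T)$ has no repeated nonlinear irreducible factor (Remark \ref{remark: regular}).

\begin{customtheorem}{\ref{theorem: dichotomy}}
For a regular three-dimensional operator system $\cS\subseteq M_k$, exactly one of the following holds.
\begin{enumerate}
\item Restriction to some reducing subspace is a complete order isomorphism of $\cS$ onto a system that contains a rank-one projection or consists of diagonal $4\times4$ matrices. In this case $\cS$ is $C^*$-nuclear and has the LP.
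\item $\cS$ fails the LP, $\cS$ is a nuclearity detector, and $\cS^d$ is a WEP detector.
\end{enumerate}
\end{customtheorem}

It follows that almost every matrix of size at least three falls under (2), and that a normal matrix does so precisely when its numerical range has at least five vertices. The matrix ranges of any such matrix are the essential matrix ranges of a counterexample to the original question of Smith and Ward (Corollaries \ref{corollary: generic} and \ref{corollary: SW}). We have not been able to remove the regularity hypothesis; see Problem \ref{problem: regular}.

The positive conclusion in (1) is essentially known, by work of Choi and Li \cite{CL01}, Li and Poon \cite{LP20} and Kavruk \cite{Ka15}. Our contribution is that every other regular system satisfies (2). The main tool is Corollary \ref{corollary: dimension}, which applies to subsystems of $M_k$ of any dimension: (2) holds as soon as the Arveson extreme points at some matrix level $n$ form a set of dimension greater than $2n^2$.

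We recognize these points by the kernel test of Evert, Helton, Klep and McCullough \cite{EHKM18}, whose ``wild disk'' is the free spectrahedron associated with $J_3$. For polygons, Netzer \cite{Ne26} found the same threshold between four and five vertices for a different property, subhomogeneity, and showed that this property passes to faces and face quotients. Dor-On and Russell \cite{DR26} used retractions onto one of Kavruk's systems to show that certain graph operator systems are not $C^*$-nuclear. The word ``wild'', and the principle that two parameters should force wildness, come from the representation theory of algebras.

Section \ref{section: wild} introduces wild systems and shows that they satisfy (2). Section \ref{section: dimension} proves the dimension criterion. Section \ref{section: polygons} treats polygons, and Section \ref{section: dichotomy} treats curved boundaries and completes the proofs.

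\section{Wild systems and detectors}\label{section: wild}

We begin with the known results that we need. Let $\cC=C^*(\bZ_2*\bZ_2*\bZ_2)$, with canonical self-adjoint unitary generators $s_1,s_2,s_3$. Put $\cN=\spn\{1,s_1,s_2,s_3\}$ and
\[ \cW_{3,2}=\left\{\bigoplus_{j=1}^3\begin{pmatrix}a_0&a_j\\a_j&a_0\end{pmatrix}:a_0,\dots,a_3\in\bC\right\}.\]
\begin{itemize}
\item[(F1)] $\cW_{3,2}$ is a nuclearity detector \cite[Theorem~0.3]{Ka15}. Sending the coordinate functionals to $1,s_1,s_2,s_3$ gives a complete order isomorphism $\cW_{3,2}^d\cong\cN$ \cite{FKPT14}.
\item[(F2)] A finite-dimensional operator system $\cS$ has the LP if and only if $\cS\otimes_{\min}\cB(\ell^2)=\cS\otimes_{\max}\cB(\ell^2)$. In that case $\cS\otimes_{\min}\cA=\cS\otimes_{\max}\cA$ for every $\cA$ with the WEP \cite{KPTT13,Ka14}.
\item[(F3)] A finite-dimensional $\cS$ is exact if and only if $\cS^d$ has the LP \cite[Theorem~6.6]{Ka14}. Subsystems of $M_k$ are exact \cite{KPTT13}.
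\item[(F4)] $\cA$ has the WEP if and only if $C^*(\bF_\infty)\otimes_{\min}\cA=C^*(\bF_\infty)\otimes_{\max}\cA$ \cite{Ki93}. The algebra $\cB(\ell^2)$ is not nuclear \cite{Wa76}.
\end{itemize}

It is convenient not to fix a unit. A \textbf{matrix system} is a self-adjoint subspace $\cR\subseteq M_k$ containing a positive definite matrix. A congruence $x\mapsto g^*xg$ turns it into an operator system. We order $M_n(\cR)\otimes\cC$ as a subspace of $M_{nk}(\cC)$. For a functional $f$ on $M_n(\cR)$ and $Z\in M_n(\cR)\otimes\cC$, we abbreviate $(f\otimes\id)(Z)$ to $f(Z)$.

\begin{definition}\label{definition: wild}
A matrix system $\cR$ is \textbf{wild} if for every $\varepsilon>0$ there are $n$, a positive $Z\in M_n(\cR)\otimes\cC$, and Hermitian functionals $\tau,\sigma_1,\sigma_2,\sigma_3$ on $M_n(\cR)$ such that, for $j=1,2,3$,
\[ |\sigma_j|\le\tau\text{ on }M_n(\cR)^+,\qquad \|\tau(Z)-1\|<\varepsilon,\qquad\|\sigma_j(Z)-s_j\|<\varepsilon.\]
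\end{definition}

Wildness is preserved by complete order isomorphisms, unital or not. If $M_n(\cR)$ is wild, then so is $\cR$.

\begin{proposition}\label{proposition: detectors}
A wild operator system $\cS\subseteq M_k$ is a nuclearity detector and fails the LP, and $\cS^d$ is a WEP detector.
\end{proposition}

\begin{proof}
The functionals in Definition \ref{definition: wild} are the coordinates of a positive map $f:M_n(\cS)\to\cW_{3,2}$. It is completely positive, because $\cW_{3,2}$ lies in a commutative $C^*$-algebra.

Suppose that $\cS\otimes_{\min}\cA=\cS\otimes_{\max}\cA$. Let $a\in\cW_{3,2}\otimes_{\min}M_m(\cA)$ be positive, with coordinates $a_0,\dots,a_3$ and $a_0$ invertible. The self-adjoint contractions $a_0^{-1/2}a_ja_0^{-1/2}$ dilate simultaneously to self-adjoint unitaries in a matrix algebra over $\cA$. Hence there is a completely positive $\psi:\cC\to M_m(\cA)$ with $\psi(1)=a_0$ and $\psi(s_j)=a_j$. The element $(\id\otimes\psi)(Z)$ is min-positive, so it is max-positive by hypothesis. Therefore $(f\otimes\psi)(Z)$ is max-positive, and it tends to $a$ as $\varepsilon\to0$. The max cones are closed, so $\cW_{3,2}\otimes_{\min}\cA=\cW_{3,2}\otimes_{\max}\cA$, and $\cA$ is nuclear by (F1). Conversely, a nuclear $\cA$ gives equality for every operator system \cite{KPTT11}. Thus $\cS$ is a nuclearity detector, and it fails the LP by (F2) and (F4).

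Next, $g\mapsto g(Z)$ is a completely positive map from $M_n(\cS)^d\cong M_n(\cS^d)$ to $\cC$. Its composition with $f^d:\cN\to M_n(\cS)^d$ tends to the inclusion $\cN\subseteq\cC$. So if $\cS^d\otimes_{\min}\cA=\cS^d\otimes_{\max}\cA$, the inclusion $\cN\otimes_{\min}\cA\to\cC\otimes_{\max}\cA$ is ucp. We now use Pisier's argument \cite{Pi96}. Represent the target faithfully and extend the map to $\cC\otimes_{\min}\cA$. The unitaries $s_j\otimes1$ and $1\otimes u$ lie in the multiplicative domain of the extension, so $\cC\otimes_{\min}\cA=\cC\otimes_{\max}\cA$. Since $\bF_\infty$ is a subgroup of $\bZ_2*\bZ_2*\bZ_2$, there is a conditional expectation of $\cC$ onto $C^*(\bF_\infty)$, and $\cA$ has the WEP by (F4). The converse follows from (F3) and (F2).
\end{proof}

It is enough to verify the inequalities in Definition \ref{definition: wild} on a face. This is the penalty argument behind Finsler's lemma.

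\begin{lemma}\label{lemma: penalty}
Let $K\subseteq(\bC^k)^n$ be a subspace with projection $P$, and let $Z\in M_n(\cR)\otimes\cC$ satisfy $Z(P\otimes1)=0$. Suppose that $|\sigma_j(X)|\le\tau(X)$ for all $X\in M_n(\cR)^+$ that vanish on $K$. Then there are Hermitian functionals $\tau'$ with $|\sigma_j|\le\tau'$ on $M_n(\cR)^+$ and $\tau'(Z)$ arbitrarily close to $\tau(Z)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. On the compact set of positive $X$ of trace one, the functions $\tau\pm\sigma_j+\delta\Tr$ are strictly positive wherever the nonnegative function $\Tr(PX)$ vanishes. So $\tau'=\tau+\delta\Tr+M\Tr(P\,\cdot\,)$ dominates each $|\sigma_j|$ for large $M$. Finally, $\tau'(Z)=\tau(Z)+\delta\Tr(Z)$.
\end{proof}

Let $z\in\cR^+$ be nonzero and singular, with kernel $K$. Write $x=(x_{ij})_{i,j=1}^2$ with respect to $K^\perp\oplus K$, and put $\cR'=\{x\in\cR:x_{22}=0\}$. We associate three matrix systems to $z$:
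\begin{gather*}
\cF=\{x_{11}:x\in\cR',\ x_{12}=0,\ x_{21}=0\},\qquad \cT=\{x_{22}:x\in\cR\},\\
\cG=\left\{\begin{pmatrix}t&\beta_{12}\\ \beta_{21}&\Gamma\end{pmatrix}:t\in\cF,\ \beta\in\cR',\ \Gamma\in\cT\right\}.
\end{gather*}
We call them the \textbf{face}, the \textbf{tangent system} and the \textbf{graded system} at $z$.

\begin{lemma}\label{lemma: permanence}
If one of $\cF$, $\cG$, $\cT$ is wild, then $\cR$ is wild.
\end{lemma}

\begin{proof}
For $\cF$, regard it as a subspace of $\cR$, extend the functionals, and apply Lemma \ref{lemma: penalty} to $K^n$.

For $\cG$, choose self-adjoint complements with $\cR'=\cF\oplus\cR_1$ and $\cR=\cR'\oplus\cR_2$. With $D_r=I\oplus r^{-1}I$, define
\[ \Theta_r(x_0+x_1+x_2)=D_r(x_0+rx_1+r^2x_2)D_r\qquad(x_0\in\cF,\ x_i\in\cR_i).\]
The range of $\Theta_r$ is $D_r\cR D_r$. As $r\to0$, the maps $\Theta_r$ converge to a linear isomorphism $\Theta_0:\cR\to\cG$. Take data for $\cG$ as in Definition \ref{definition: wild}. After small perturbations of $Z$ and $\tau$, we may assume that $Z$ is invertible and that $\tau\pm\sigma_j$ are strictly positive on nonzero positive elements. These conditions are open, so for small $r$ they persist when the data are transported by $\Theta_r\Theta_0^{-1}$. This gives data for $D_r\cR D_r$, and hence for $\cR$.

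Finally, $\cT$ is a face of $\cG$.
\end{proof}

\section{A dimension criterion for wildness}\label{section: dimension}

We now show that a suitable two-parameter family of extreme rays forces wildness. The idea is to replace the two parameters by operators. The only obstruction is their commutator, and we handle it by choosing a weighted shift whose self-commutator vanishes on enough coordinates.

\begin{theorem}\label{theorem: two parameters}
Let $\cR$ be a matrix system, let $0\ne z\in\cR^+$, and put $K=\ker z$ and $N=\{x\in\cR:xK=0\}$. Suppose that
\begin{enumerate}
\item $N\cap N^*=\bC z$, and
\item there is a smooth map $\zeta$ from a neighborhood of $0\in\bR^2$ into $\cR^+$, whose values all have the same rank, such that $\zeta(0)=z$ and the derivatives $x_i=\partial_i\zeta(0)$, $i=1,2$, are linearly independent modulo $N+N^*$.
\end{enumerate}
Then $\cR$ is wild.
\end{theorem}

\begin{proof}
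By Lemma \ref{lemma: permanence}, it suffices to show that the graded system $\cG$ at $z$ is wild. After a block diagonal congruence, $z=I\oplus0$ and $I_K\in\cT$. By (1), $\cF=\bC I$. The rank condition says that $\zeta_{22}=\zeta_{21}\zeta_{11}^{-1}\zeta_{12}$. Differentiating once and twice shows that $x_i\in\cR'$, and that $B_i=(x_i)_{12}$ satisfy
\begin{equation}\label{equation: symmetric}
B_i^*B_j+B_j^*B_i\in\cT\qquad(i,j=1,2).
\end{equation}
Put $\omega=\frac1{2\mathrm i}(B_1^*B_2-B_2^*B_1)$, which need not belong to $\cT$. Choose Hermitian functionals $\lambda_1,\lambda_2$ on $\cR'$ that vanish on $N+N^*$ and satisfy $\lambda_i(x_j)=\delta_{ij}$.

\emph{Step 1: the element $Z$.} Let $e_0,\dots,e_9$ be the standard basis of the right $\cC$-module $\cC^{10}$. Define $y\in M_{10}(\cC)$ by $ye_9=0$ and
\[ ye_l=e_{l+1}(2+s_j)\qquad(3j-3\le l\le3j-1,\quad j=1,2,3).\]
Write $y=y_1+\mathrm iy_2$ with $y_1,y_2$ self-adjoint. The matrix $c=\mathrm i[y_1,y_2]=\frac12[y^*,y]$ is diagonal, and $ce_l=0$ when $3\nmid l$. Put $B=B_1\otimes y_1+B_2\otimes y_2$. By \eqref{equation: symmetric}, $B^*B-\omega\otimes c\in\cT\otimes M_{10}(\cC)$. Let $\Delta=0$ if $\omega\in\cT$, and let $\Delta=\|\omega\|I_K\otimes|c|-\omega\otimes c$ otherwise. In both cases $\Delta\ge0$, and
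\[ Y=\begin{pmatrix}I&B\\B^*&B^*B+\Delta\end{pmatrix}\]
is a positive element of $\cG\otimes M_{10}(\cC)$.

Let $E\subseteq\cC^{10}$ be the complex span of the vectors $e_lw$, where $w$ is a word of length at most two in the $s_j$. Fix a basis of $E$ and put $n=\dim E$. We identify $M_n(\cG)$ with the $\cG$-valued sesquilinear forms on $E$, linear in the second variable. Then $Z(\xi,\eta)=\xi^*Y\eta$ defines a positive $Z\in M_n(\cG)\otimes\cC$.

For $u\in\cN$, call $e_lu$ \emph{good} if $\omega\in\cT$ or $3\nmid l$. If $\eta$ is good and $\kappa\in K$, then $y_i\eta\in E$ and $\Delta(\kappa\otimes\eta)=0$. Hence $Z$ annihilates the vector
\begin{equation}\label{equation: kernel}
\kappa\otimes\eta-B_1\kappa\otimes y_1\eta-B_2\kappa\otimes y_2\eta\in\bC^k\otimes E.
\end{equation}

\emph{Step 2: relations on the face.} Let $X\in M_n(\cG)^+$ annihilate all the vectors \eqref{equation: kernel}. Its components are Hermitian forms $t,\beta,\Gamma$ on $E$, with values in $\bC$, $\cR'/\bC z$ and $\cT$ respectively, and $t\ge0$. For $\xi\in E$ and good $\eta$, the two block rows of $X$ give
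\begin{equation}\label{equation: rows}
\beta(\xi,\eta)_{12}=\sum_it(\xi,y_i\eta)B_i,\qquad \Gamma(\xi,\eta)=\sum_i\beta(\xi,y_i\eta)_{21}B_i.
\end{equation}
By the first identity, $\beta(\xi,\eta)-\sum_it(\xi,y_i\eta)x_i\in N$. So $t(\xi,y_i\eta)=\lambda_i(\beta(\xi,\eta))$. If $\xi$ is also good, Hermitian symmetry gives $t(\xi,y_i\eta)=t(y_i\xi,\eta)$. Thus
\begin{equation}\label{equation: adjoint}
t(y\xi,\eta)=t(\xi,y^*\eta)\qquad(\xi,\eta\text{ good}).
\end{equation}
For good $\xi,\eta$, substitute the adjoint of the first identity of \eqref{equation: rows} into the second. This gives $\sum_{i,j}t(y_j\xi,y_i\eta)B_j^*B_i=\Gamma(\xi,\eta)\in\cT$. If $\omega\notin\cT$, then \eqref{equation: symmetric} forces $t(y_1\xi,y_2\eta)=t(y_2\xi,y_1\eta)$, that is,
\begin{equation}\label{equation: normal}
t(y\xi,y\eta)=t(y^*\xi,y^*\eta)\qquad(\xi,\eta\text{ good},\ \omega\notin\cT).
\end{equation}

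\emph{Step 3: the functionals.} Write $t_l(u,v)=t(e_lu,e_lv)$ and $p_j^\pm=\frac12(1\pm s_j)$. Fix $j$, and put $a=2+s_j$ and $V=\spn\{p_j^+,p_j^-\}$. We claim that $t_{3j-3},\dots,t_{3j}$ agree on $V$ and vanish at $(p_j^+,p_j^-)$.

If $3j-3\le l<3j$ and $e_l,e_{l+1}$ are both good, then \eqref{equation: adjoint} gives $t_{l+1}(au,v)=t_l(u,av)$ for $u,v\in V$. Since $ap_j^+=3p_j^+$ and $ap_j^-=p_j^-$, the two forms have the same diagonal entries. Also
\[ 3t_{l+1}(p_j^+,p_j^-)=t_l(p_j^+,p_j^-),\qquad t_{l+1}(p_j^-,p_j^+)=3t_l(p_j^-,p_j^+),\]
so their off-diagonal entries vanish. This proves the claim if $\omega\in\cT$. If $\omega\notin\cT$, it applies to the middle pair $t_{3j-2},t_{3j-1}$. In that case \eqref{equation: normal} gives $t_{l+1}(au,av)=t_{l-1}(au,av)$ for $l=3j-2,3j-1$, and the claim follows because $aV=V$.

Define Hermitian functionals on $M_n(\cG)$ by
\[ \tau(X)=t_0(1,1),\qquad\sigma_j(X)=t_{3j}(p_j^+,p_j^+)-t_{3j}(p_j^-,p_j^-).\]
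For $X$ as in Step 2, the claim gives
\[ \tau(X)=t_{3j}(1,1)=t_{3j}(p_j^+,p_j^+)+t_{3j}(p_j^-,p_j^-)\ge|\sigma_j(X)|.\]
The first component of $Z$ is $(\xi,\eta)\mapsto\xi^*\eta$, so $\tau(Z)=1$ and $\sigma_j(Z)=s_j$. By Lemma \ref{lemma: penalty}, $\cG$ is wild.
\end{proof}

Now let $\cS\subseteq M_k$ be an operator system and let $\phi$ be the normalized trace. We apply functionals on $\cS$ entrywise to $M_n(\cS)$. For $K\subseteq(\bC^k)^n$, put
\[ \ann(K)=\Big\{(b_1,\dots,b_n)\in\cS^n:\sum_ib_iu_i=0\text{ for all }u\in K\Big\}.\]
If $Z\in M_n(\cS)^+$ and $\phi(Z)$ is invertible, the rows of $Z$ are $n$ independent elements of $\ann(\ker Z)$. We call such a $Z$ \textbf{maximal} if $\dim\ann(\ker Z)=n$. This is the kernel test for Arveson extreme points from \cite{EHKM18}. The set $\cM_n$ of maximal elements is semialgebraic and is invariant under congruence by $GL_n(\bC)$. Dimensions of semialgebraic sets are real dimensions; see \cite{BCR98} for their basic properties.

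\begin{corollary}\label{corollary: dimension}
If $\dim\cM_n>2n^2$ for some $n$, then $\cS$ is wild.
\end{corollary}

\begin{proof}
Suppose that $\cS$ is not wild. Let $\cM_n'\subseteq\cM_n$ consist of the elements not congruent to a direct sum of smaller ones. For $Z\in\cM_n'$ and $\cR=M_n(\cS)$, the space $N$ of Theorem \ref{theorem: two parameters} is $\{gZ:g\in M_n\}$. We claim that $N\cap N^*=\bC Z$. By congruence we may assume that $\phi(Z)=I$. If $gZ=Zh$, then applying $\phi$ gives $g=h$. The matrices $g$ commuting with $Z$ form a $*$-algebra with no nontrivial projection, so $g$ is scalar.

It follows that the Hermitian part of $N+N^*$ has real dimension $2n^2-1$. If $\dim\cM_n'\ge2n^2+1$, then $\cM_n'$ contains a smooth manifold of that dimension on which the rank is constant. This manifold has two tangent vectors independent modulo $N+N^*$, contradicting Theorem \ref{theorem: two parameters}. Hence $\dim\cM_n'\le2n^2$ for all $n$.

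Direct summands of maximal elements are maximal. So $\cM_n$ is the union, over partitions $n=n_1+\dots+n_r$, of the images of the maps
\[ GL_n\times\prod_i\cM_{n_i}'\to\cM_n,\qquad(g,Z_1,\dots,Z_r)\mapsto g^*(Z_1\oplus\dots\oplus Z_r)g.\]
The group $\prod_iGL_{n_i}$, of dimension $\sum_i2n_i^2$, acts freely on each fiber. Hence each image has dimension at most $2n^2$.
\end{proof}

\emph{From now on $\dim\cS=3$, and $C=\cS^+$.} A joint eigenvector $v$ of $\cS$ has a \textbf{character} $\ell$, defined by $xv=\ell(x)v$. There are finitely many characters. A nonzero vector killed by two independent elements of $\cS$ is a joint eigenvector, since those elements and $I$ span $\cS$. Deleting repeated one-dimensional summands is a complete order isomorphism that preserves regularity, so we assume that each joint eigenspace is one-dimensional.

A \textbf{side} of $C$ is a two-dimensional face $F$. If $y$ is in the relative interior of $F$, then all of $F$ kills $\ker y$. Thus $\ker y$ is spanned by a joint eigenvector, and its character $\ell$ satisfies $F=C\cap\ker\ell$.

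We record two ways to apply Corollary \ref{corollary: dimension}. The first uses the nondegeneracy condition of semidefinite programming \cite{AHO97}.

\begin{lemma}\label{lemma: count}
Let $\bC^k=\bigoplus_i\cL_i$ be a decomposition into reducing subspaces. Let $Z\in M_n(\cS)^+$ with $\phi(Z)$ invertible, and write $\ker Z=\bigoplus_iK_i$ with $K_i\subseteq\cL_i^n$. Suppose that the compression $M_n(\cS)\to\bigoplus_i\cB(K_i)$ is onto. If there are subspaces $K_i'\subseteq K_i$, of dimensions $r_i$, such that
\[ \dim\ann\Big(\bigoplus_iK_i'\Big)=n\quad\text{and}\quad\sum_ir_i^2<n^2,\]
then $\cS$ is wild.
\end{lemma}

\begin{proof}
For Hermitian $X$ near $Z$, let $\Sigma(X)=X_{22}-X_{21}X_{11}^{-1}X_{12}\in\bigoplus_i\cB(K_i)$ be the Schur complement on $\ker Z$. Its derivative at $Z$ is the compression, so $\Sigma$ is a submersion near $Z$. We have $X\ge0$ exactly when $\Sigma(X)\ge0$, and $\ker X=\{u-X_{11}^{-1}X_{12}u:u\in\ker\Sigma(X)\}$.

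Consider the positive elements of $\bigoplus_i\cB(K_i)$ whose $i$-th kernel has dimension $r_i$ and is close to $K_i'$. They form a manifold of codimension $\sum r_i^2$ in the Hermitian part, with $0$ in its closure. Its preimage in a small neighborhood of $Z$ is a nonempty manifold of dimension $3n^2-\sum r_i^2>2n^2$. By upper semicontinuity of $\dim\ann$, this preimage lies in $\cM_n$.
\end{proof}

\begin{lemma}\label{lemma: separated}
Let $\cH\subseteq\bC^k$ be a reducing subspace. Let $x\in\partial C$ have a kernel that lies in $\cH$ and contains no joint eigenvector. If some $y$ spanning an extreme ray of $C$ is invertible on $\cH$, then $\cS$ is wild.
\end{lemma}

\begin{proof}
Normalize so that $\phi(x)=\phi(y)=1$. Exposed rays are dense among extreme rays, and invertibility on $\cH$ is an open condition. So we may assume that a functional $\lambda\ge0$ on $C$ vanishes exactly on the ray of $y$. Every supporting functional that is not a multiple of a character exposes a single ray. Perturbing $\lambda$ and $y$, we may therefore also assume that $\lambda$ is not a multiple of a character.

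Take parameters $b\in\cS$, $h\in\bR$, and Hermitian $x'\in\cS$ with $\phi(x')=1$, where $(b,h,x')$ is near $(0,1,x)$. These are nine real parameters. Minimize $\alpha+\lambda(y')$ over real $\alpha$ and Hermitian $y'\in\cS$, subject to
\[ Z=\begin{pmatrix}x'+\alpha I&b\\b^*&y'\end{pmatrix}\ge0,\qquad\phi(y')=h.\]
The minimum is attained, and the parameters can be read off from any minimizer $Z$. It suffices to show that $Z$ is maximal for all parameters near $(0,1,x)$, since then $\dim\cM_2\ge9$.

The choice $\alpha=1$, $y'=hI$ is strictly feasible. By Lagrange duality there is a positive $R\in M_2(M_k)$ such that $ZR=0$, $\Tr R_{11}=1$, and $\Tr(R_{22}c)=\lambda(c)$ for traceless $c\in\cS$. Pairing $R$ with the strictly feasible point shows that $R$ stays bounded. After pinching, $R$ commutes with the projection onto $\cH^2$.

Let $(Z^0,R^0)$ be a limit point as the parameters tend to $(0,1,x)$. It satisfies the optimality conditions there, so $Z^0=x\oplus y$. As $\ker x\subseteq\cH$ and $\ker y\subseteq\cH^\perp$, we get $R^0=R_1\oplus R_2$, with $xR_1=0$, $yR_2=0$, $\Tr R_1=1$ and $\Tr(R_2\,\cdot\,)=\lambda$.

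Only multiples of $x$ kill $\ran R_1$, because this range contains no joint eigenvector. Only multiples of $y$ kill $\ran R_2$, because $\lambda$ is not a multiple of a character. Thus the map $(b_1,b_2)\mapsto(b_1,b_2)R^0$ on $\cS^2$ has rank four. For parameters near $(0,1,x)$, the corresponding map for $R$ therefore has rank at least four. Since $\ran R\subseteq\ker Z$, the minimizer is maximal.
\end{proof}

\section{Polygonal numerical ranges}\label{section: polygons}

In this section we settle the case where $C$ is polyhedral. The system need not be commutative, since it may have summands that affect positivity only at higher matrix levels. The next lemma controls such summands. It does not assume that $C$ is polyhedral.

\begin{lemma}\label{lemma: two sides}
Suppose that $\cS$ is not wild, and let $F_1,F_2$ be sides of $C$ with $F_1\cap F_2=\{0\}$. If $Z\in M_n(\cS)$ satisfies $\lambda(Z)\ge0$ for the four functionals $\lambda$ that define the quadrilateral cone $Q=F_1+F_2$, then $Z\ge0$.
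\end{lemma}

\begin{proof}
Let $v_i$ and $\ell_i$ be the joint eigenvector and the character of $F_i$, and put $\cL=\{v_1,v_2\}^\perp$. Let the Hermitian element $o$ span $\ker\ell_1\cap\ker\ell_2$. As $o\notin\pm F_1$, the other two functionals of $Q$ have opposite signs at $o$. Call them $\lambda^\pm$, normalized by $\lambda^\pm(o)=\pm1$.

For $y_i$ in the relative interior of $F_i$, let $\rho>0$ be the largest number with
\[ Z(y_1,y_2)=\begin{pmatrix}y_1&\rho o\\ \rho o&y_2\end{pmatrix}\ge0.\]
The $y_i$ are positive definite on $\cL$, and the kernel of this matrix contains $(v_1,0)$, $(0,v_2)$ and a nonzero $(u_1,u_2)\in\cL^2$. Its rows are independent, so its image under $\phi$ is invertible.

A congruence between two matrices of this form preserves the kernels of their images under $\ell_1$ and $\ell_2$. It is therefore given by $\operatorname{diag}(g_1,g_2)$ with $\overline{g_1}g_2>0$, which leaves three real parameters. If $Z(y_1,y_2)$ were maximal for an open set of pairs, we would get $\dim\cM_2\ge4+8-3=9$. By Corollary \ref{corollary: dimension}, it is not maximal for a dense set of pairs. Fix such a pair.

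The annihilator of the kernel lies in $\ker\ell_1\times\ker\ell_2$, which is spanned by the two rows together with $(o,0)$ and $(0,o)$. Since the matrix is not maximal, $ou_1$ and $ou_2$ are linearly dependent. Neither is zero, because the $y_i$ are invertible on $\cL$. Write $ou_2=\gamma ou_1$. The kernel equations become
\[ (y_1+\rho\gamma o)u_1=0,\qquad(y_2+\rho\gamma^{-1}o)u_2=0.\]
Pairing the first with $u_1$ shows that $\gamma$ is real. The two elements in parentheses are singular on $\cL$, so they lie outside the relative interiors of $F_1$ and $F_2$, respectively. If $\gamma<0$, then $\lambda^-$ is positive on both, so $\lambda^+$ is nonpositive on both. This says that $\rho|\gamma|\ge\lambda^+(y_1)$ and $\rho/|\gamma|\ge\lambda^+(y_2)$. If $\gamma>0$, the same inequalities hold for $\lambda^-$. Hence $\rho^2\ge\min_\pm\lambda^\pm(y_1)\lambda^\pm(y_2)$. By density,
\begin{equation}\label{equation: quadrilateral}
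\begin{pmatrix}y_1&zo\\ \bar zo&y_2\end{pmatrix}\ge0\quad\text{whenever }y_i\in F_i\text{ and }|z|^2\le\min_\pm\lambda^\pm(y_1)\lambda^\pm(y_2).
\end{equation}

Now let $Z$ be as in the statement. After rescaling the $\ell_i$ by positive constants, $\ell_1+\ell_2=\lambda^++\lambda^-$. By a perturbation and a congruence, we may assume that $(\ell_1+\ell_2)(Z)=I$. Then $Z$ is determined by the positive contractions $\ell_1(Z)$ and $\lambda^+(Z)$. Dilate them to two projections on a finite-dimensional space, and decompose this pair into irreducible pairs, which have size one or two. Thus $Z$ is a compression of a direct sum whose summands of size one lie in $Q\subseteq C$. For a summand $Z'$ of size two, choose a basis in which $\ell_1(Z')=e_{22}$ and $\ell_2(Z')=e_{11}$. Then $Z'$ has the form \eqref{equation: quadrilateral}, so it is positive.
\end{proof}

\begin{theorem}\label{theorem: polygons}
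Suppose that $C$ is polyhedral with $m$ sides and that $\cS$ is not wild. Then $m\le4$, and restriction to the span of the joint eigenvectors of the sides is a complete order embedding of $\cS$ into $\bC^m$.
\end{theorem}

\begin{proof}
If $m=3$, the inverse of the restriction is a positive map on $\bC^3$, so it is completely positive. If $m=4$, apply Lemma \ref{lemma: two sides}. It remains to exclude $m\ge5$. Among all non-wild systems whose cone is polyhedral with at least five sides, choose $\cS\subseteq M_k$ with $k$ least.

We first show that every $o$ spanning an extreme ray of $C$ has a two-dimensional kernel. Let $d_1,a_1,o,a_2,d_2$ span five consecutive extreme rays. The face of $M_2(\cS)$ at $(a_1+o)\oplus(a_2+o)$ consists of the matrices
\begin{equation}\label{equation: face}
\begin{pmatrix}\alpha_1a_1&0\\0&\alpha_2a_2\end{pmatrix}+o\otimes Y,\qquad\alpha_i\in\bC,\ Y\in M_2.
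\end{equation}
Put $\cH=\ran o$, and let $\hat a_i$ be the Schur complement of $a_i$ on $\cH$, so that $\hat a_i\oplus0\le a_i$. Block elimination gives invertible $g_i$ with $og_i=o$ and $g_i^*a_ig_i=\hat a_i\oplus c_i$, where $c_i\ge0$ is the compression of $a_i$ to $\ker o$. We have $c_i\ne0$, because $\ker o$ contains the joint eigenvectors of both sides through $o$. Conjugating by $g_1\oplus g_2$ shows that the face is completely order isomorphic to the system of matrices
\[ \left[\begin{pmatrix}\alpha_1\hat a_1&0\\0&\alpha_2\hat a_2\end{pmatrix}+o|_\cH\otimes Y\right]\oplus\alpha_1\oplus\alpha_2.\]
Let $\Pi=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. The tangent system of this system at $o|_\cH\otimes\Pi$ is congruent to
\[ \cS'=\{(\alpha_1\hat a_1+\alpha_2\hat a_2+\gamma o|_\cH)\oplus\alpha_1\oplus\alpha_2\}\subseteq\cB(\cH\oplus\bC^2),\]
where $\gamma$ is the sum of the entries of $Y$. By Lemma \ref{lemma: permanence}, $\cS'$ is not wild. Identify the displayed element of $\cS'$ with $\alpha_1a_1+\alpha_2a_2+\gamma o\in\cS$. The positive cone $C'$ of $\cS'$ is then contained in $C$.

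Let $Q$ be the cone generated by $a_1,o,a_2,d_2$, and let $x=\alpha_1a_1+\alpha_2a_2+\gamma o$ be interior to $Q$. Let $Z$ be the matrix \eqref{equation: face} with $Y=\gamma e_{11}+M\Pi$. The two functionals of $Q$ that vanish at $o$ send $Z$ to positive matrices. The other two are strictly positive at both $o$ and $x$, so they do the same once $M$ is large. By Lemma \ref{lemma: two sides}, $Z\ge0$, and hence $x\in C'$. Thus $Q\subseteq C'$, and by symmetry $d_1\in C'$. So $C'$ has at least five extreme rays.

Make $\cS'$ unital by a block diagonal congruence. If $C'$ were not polyhedral, it would have a boundary point at which no character of $\cS'$ vanishes. The kernel of that point lies in $\cH$, and Lemma \ref{lemma: separated} with $y=o$ would make $\cS'$ wild. So $C'$ is polyhedral. The minimality of $k$ gives $\dim\cH+2\ge k$, and therefore $\dim\ker o=2$.

Since $m\ge5$, we can choose $o_0,o_1,o_2$ spanning distinct extreme rays, with $o_1$ adjacent to $o_2$ and $o_0$ adjacent to neither. Each $\ker o_i$ is spanned by the joint eigenvectors of the two sides through $o_i$, so $Z=o_0\oplus o_1\oplus o_2$ is maximal. Five sides are involved, and the corresponding parts of $\ker Z$ have dimensions $1,1,1,1,2$. The compression $M_3(\cS)\to\bC^4\oplus M_2$ is onto, because the two characters at each $o_i$ are independent. As $1+1+1+1+4<9$, Lemma \ref{lemma: count} shows that $\cS$ is wild. This is a contradiction.
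\end{proof}

\section{The dichotomy and the smallest counterexamples}\label{section: dichotomy}

We turn to curved boundaries. First we give a short proof of the positive half of the dichotomy; compare \cite{CL01,LP20,Ka15}.

\begin{proposition}\label{proposition: tame}
Let $\cS\subseteq M_k$ be three-dimensional. If $\cS$ contains a rank-one projection, then $\cS$ is $C^*$-nuclear and every positive map on $\cS$ is completely positive. If $\cS\subseteq\bC^4$, then $\cS$ is $C^*$-nuclear.
\end{proposition}

\begin{proof}
Let $p\in\cS$ be a rank-one projection. Complete $I,p$ to a basis by a traceless Hermitian $A=\left(\begin{smallmatrix}0&v^*\\v&A_0\end{smallmatrix}\right)$, written with respect to $\ran p\oplus\ker p$. Let $\cA$ be a unital $C^*$-algebra, and let $Z=I\otimes z_0+A\otimes z_1+p\otimes z_2$ be positive and invertible in $M_k(\cA)$. The trace of its lower block shows that $z_0$ is positive and invertible, so we may assume that $z_0=1$. Then $I+sA_0>0$ for $s$ in the spectrum of $z_1$. A Schur complement gives $z_2\ge f(z_1)$, where $f(s)=s^2v^*(I+sA_0)^{-1}v-1$. For these $s$, the matrix $x(s)=I+sA+f(s)p$ lies in $C$, and
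\[ Z=x(z_1)+p\otimes(z_2-f(z_1)).\]
Using partitions of unity on the spectrum of $z_1$, we see that $Z$ is a limit of sums $\sum x_i\otimes a_i$ with $x_i\in C$ and $a_i\in\cA^+$. Applied to all the algebras $M_n(\cA)$, this gives both assertions.

A three-dimensional subsystem of $\bC^4$ is defined by one real linear relation. Either one coordinate is a nonnegative combination of the others, so that $\cS\cong\bC^3$, or the relation becomes $a_1+a_2=a_3+a_4$ after permuting and positively rescaling the coordinates. In the second case, use the dilation from the proof of Proposition \ref{proposition: detectors}. It shows that every positive invertible element of $\cS\otimes M_n(\cA)$ has the form $(\id\otimes\psi)(Z)$, with $\psi$ completely positive and $Z\in\cS\otimes C^*(\bZ_2*\bZ_2)$ positive. Since $C^*(\bZ_2*\bZ_2)$ is nuclear, $Z$ is max-positive, and so is its image.
\end{proof}

\begin{theorem}\label{theorem: curved}
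Suppose that some $x\in C$ has a one-dimensional kernel that is not spanned by a joint eigenvector. If $\cS$ is not wild, then restriction to some reducing subspace is a complete order isomorphism onto a system containing a rank-one projection.
\end{theorem}

\begin{proof}
Complete $I,x$ to a Hermitian basis by $H$, and put $x(s)=x+sH-\lambda_{\min}(x+sH)I$. For $s$ in a small interval, $\ker x(s)$ is spanned by a real analytic vector $w(s)$ that is not a joint eigenvector, and no two of these vectors are orthogonal. Only multiples of $x(s)$ kill $w(s)$. So the $w(s)$ are pairwise non-proportional, and $E(s)=\cS w(s)$ is two-dimensional. No $x(s)$ lies on a side, so any three of the $x(s)$ span $\cS$.

\emph{Step 1: the planes $E(s)$ contain a common nonzero vector.} Take three parameters, with associated objects $x_i,w_i,E_i$, and put $Z=x_1\oplus x_2\oplus x_3$. As $w_i^*w_j\ne0$, the matrices $I\otimes M_3$ already compress onto $\cB(\ker Z)$. Let
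\[ K'=\{(\kappa_1w_1,\kappa_2w_2,\kappa_3w_3):\kappa_1+\kappa_2+\kappa_3=0\}.\]
Then $\ann(K')=\{b:b_1w_1=b_2w_2=b_3w_3\}$ has dimension $3+\dim(E_1\cap E_2\cap E_3)$. Since $2^2<3^2$, Lemma \ref{lemma: count} shows that $E_1\cap E_2\cap E_3\ne0$. Thus either all the planes coincide, or two of them meet in a line that lies in all the others. Let $q$ be a common unit vector.

\emph{Step 2: a reducing subspace.} Shrink the interval so that no $w(s)$ is a multiple of $q$. Then $E(s)=\spn\{w(s),q\}$. Hence there are functionals $\chi_s$ on $\cS$, analytic in $s$, with
\[ cw(s)-\chi_s(c)w(s)\in\bC q\qquad(c\in\cS).\]
We have $\chi_s(I)=1$ and $\chi_s(x(s))=0$, so $\chi_s$ is not constant in $s$. Choose a Hermitian basis $I,A,B$ of $\cS$ for which $\alpha(s)=\chi_s(A)$ is not constant. Shrink the interval again so that $\alpha(s)$ avoids the spectrum of $A$. Then $w(s)$ is a nonzero multiple of $(A-\alpha(s))^{-1}q$. So the $w(s)$ span the cyclic subspace $\cH$ of $q$ for $A$. As $\cS w(s)\subseteq\cH$, the subspace $\cH$ is reducing. Restriction to $\cH$ is injective on $\cS$. Every joint eigenvector is orthogonal to $\cH$, since it is an eigenvector of each $x(s)$ with nonzero eigenvalue.

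Put $r_\alpha=(I-A/\alpha)^{-1}q$. The three vectors $q$, $\alpha(r_\alpha-q)$, $Br_\alpha$ are rational in $\alpha$ and are dependent for infinitely many $\alpha$, hence for all large $\alpha$. Letting $\alpha\to\infty$ shows that $q,Aq,Bq$ are dependent. So some nonscalar $p\in\cS$ satisfies $pq\in\bC q$. The continuous function $\chi_s(p)$ takes its values among the eigenvalues of $p$ on $\cH/\bC q$, so it is constant. Subtracting a scalar from $p$, we get $p|_\cH=qq'^*$ for some nonzero $q'\in\cH$.

If $q'$ is not a multiple of $q$, then $I,p,p^*$ span $\cS$. In that case $\spn\{q,q'\}$ is invariant under $A$, and $\dim\cH=2$. Thus, if $\dim\cH\ge3$, we may scale $p$ so that $p|_\cH=qq^*$.

\emph{Step 3: if $\dim\cH\ge3$, the character of every side vanishes at $p$.} Suppose that a side has joint eigenvector $v$ and character $\ell$, with $\ell(p)\ne0$. Take $y$ in its relative interior, and let $y^{-1}$ denote the inverse of $y$ on $\cH$. Fix one $s$, and write $x,w,E$ for $x(s),w(s),E(s)$. Since $\ell(x)>0$, we have $(\ker\ell)w=E$.

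If $(\ker\ell)y^{-1}E\subseteq E$, then $\cS y^{-1}E\subseteq E$, because $\cS=\ker\ell+\bC p$ and $p\cH\subseteq E$. As $I\in\cS$, this makes $E$ an invariant subspace containing $q$, contrary to $\dim\cH\ge3$. So there is a Hermitian $b\in\ker\ell$ with
\begin{equation}\label{equation: three}
\dim\big(\cS w+(\ker\ell)y^{-1}bw\big)\ge3.
\end{equation}
For small $\varepsilon>0$, choose $\delta\ge0$ so that the least eigenvalue of $x+\delta I-\varepsilon^2by^{-1}b$ on $\cH$ is zero. This eigenvalue is simple, with an eigenvector $w_\varepsilon\to w$. The matrix
\[ Z=\begin{pmatrix}x+\delta I&\varepsilon b\\ \varepsilon b&y\end{pmatrix}\]
is positive. Its kernel is spanned by $(w_\varepsilon,-\varepsilon y^{-1}bw_\varepsilon)\in\cH^2$ and $(0,v)\in(\cH^\perp)^2$. The matrices $I\otimes e_{11}$ and $I\otimes e_{22}$ show that the compression to $\bC\oplus\bC$ is onto. Moreover,
\[ \ann(\ker Z)=\{(b_1,b_2)\in\cS\times\ker\ell:b_1w_\varepsilon=\varepsilon b_2y^{-1}bw_\varepsilon\}\]
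has dimension at most $5-3=2$ for small $\varepsilon$, by \eqref{equation: three}. Since $1+1<2^2$, Lemma \ref{lemma: count} makes $\cS$ wild, a contradiction.

\emph{Step 4: extreme rays, and the case $\dim\cH=2$.} By Lemma \ref{lemma: separated}, whatever the dimension of $\cH$, every extreme ray of $C$ is singular on $\cH$.

Suppose that $\dim\cH=2$. Distinct extreme rays then restrict to rank-one operators on $\cH$ with distinct ranges. Assume that two sides meet only in $0$, and let $\lambda_1,\dots,\lambda_4$ define their sum $Q$. By Lemma \ref{lemma: two sides} and Arveson's extension theorem, there are $P_i\ge0$ with $c|_\cH=\sum_i\lambda_i(c)P_i$ for all $c\in\cS$. Each $\lambda_i$ is strictly positive on two extreme rays of $Q$, so the range of $P_i$ lies in two different lines. Then every $P_i$ is zero, which is absurd.

Hence any two sides share a ray. Three sides would make $C$ a triangular cone, whereas $x(s)$ lies on no side. So there are at most two sides, and some extreme ray lies on all of them. In the case $\dim\cH=2$ we redefine $p$ to be the element of this ray whose restriction to $\cH$ is a projection.

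\emph{Step 5: conclusion.} Let $\cL$ be the span of $\cH$ and the joint eigenvectors of the sides. By Steps 3 and 4, $p|_\cL$ is a rank-one projection. Every boundary ray of $C$ is extreme or lies on a side, so it is singular on $\cL$. It follows that restriction maps $C$ onto the positive cone of $\cS|_\cL$. The inverse of the restriction is therefore positive, and it is completely positive by Proposition \ref{proposition: tame}.
\end{proof}

\begin{theorem}\label{theorem: dichotomy}
For a regular three-dimensional operator system $\cS\subseteq M_k$, exactly one of the following holds.
\begin{enumerate}
\item Restriction to some reducing subspace is a complete order isomorphism of $\cS$ onto a system that contains a rank-one projection or consists of diagonal $4\times4$ matrices. In this case $\cS$ is $C^*$-nuclear and has the LP.
\item $\cS$ fails the LP, $\cS$ is a nuclearity detector, and $\cS^d$ is a WEP detector.
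\end{enumerate}
\end{theorem}

\begin{proof}
If $\cS$ is wild, Proposition \ref{proposition: detectors} gives (2). Otherwise Theorem \ref{theorem: polygons} or Theorem \ref{theorem: curved} gives the reducing subspace in (1), and the rest of (1) follows from Proposition \ref{proposition: tame} and (F2). The LP distinguishes the two cases.
\end{proof}

\begin{remark}\label{remark: regular}
If the polynomial $\det$ on $\cS$ has no repeated nonlinear irreducible factor, then $\cS$ is regular. Indeed, apart from the zeros of its linear factors, the curve $\det=0$ then has only finitely many singular points. A non-polyhedral $C$ has infinitely many extreme rays, and at most two lie in any plane. So some extreme ray is a smooth point of the curve at which no linear factor vanishes. Its kernel is one-dimensional, and it contains no joint eigenvector because characters divide $\det$. In particular, every three-dimensional subsystem of $M_3$ is regular.
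\end{remark}

Recall that operator systems of dimension at most two are isomorphic to $\bC$ or $\bC^2$ (see \cite[Proposition~3.2]{Ha26}), so they have the LP.

\begin{theorem}\label{theorem: small}
If $T\in M_2$, then $\cS_T$ has the LP. If $T\in M_3$, then $\cS_T$ fails the LP if and only if $T$ is irreducible and the boundary of $W^1(T)$ contains no line segment. In that case $\cS_T$ is a nuclearity detector and $\cS_T^d$ is a WEP detector. In particular, this holds for $J_3$.
\end{theorem}

\begin{proof}
We may assume that $\dim\cS_T=3$. If $T\in M_2$, every nonzero boundary point of $C$ has rank one, and Proposition \ref{proposition: tame} applies.

Let $T=T_2\oplus\mu\in M_3$ be reducible. If $T_2$ is normal, then $\cS_T\cong\bC^3$. Otherwise the last coordinate is a unital functional $\ell$ on $\cS_{T_2}$. If $\ell$ vanishes on a boundary ray of $\cS_{T_2}^+$, then $\cS_T$ contains a rank-one projection. If not, $\ell$ is a state and $\cS_T\cong\cS_{T_2}$. In each case the LP holds.

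Let $T\in M_3$ be irreducible. By Theorem \ref{theorem: dichotomy} and Remark \ref{remark: regular}, alternative (2) holds exactly when $\cS_T$ contains no rank-one projection. A boundary segment of $W^1(T)$ gives a nonzero element of $C$ with a two-dimensional kernel, and hence such a projection. Conversely, let $I,p,A$ be a Hermitian basis with $p$ a rank-one projection. The compression of $A$ to $\ker p$ is not scalar, since otherwise a nonzero vector of $\ker p$ orthogonal to $A(\ran p)$ would be a joint eigenvector. So the unit vectors of $\ker p$ produce a boundary segment. Finally, $J_3$ is irreducible and its numerical range is a disk.
\end{proof}

\begin{corollary}\label{corollary: generic}
For each $k\ge3$, alternative (2) of Theorem \ref{theorem: dichotomy} holds for $\cS_T$ for almost every $T\in M_k$. For normal $T$, it holds if and only if $W^1(T)$ has at least five vertices.
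\end{corollary}

\begin{proof}
Hermitian matrices with a repeated eigenvalue form a set of codimension three. So for almost every $T$, all the matrices $\re(e^{i\theta}T)$ have simple spectrum, and $T$ is irreducible. Then $\cS_T$ is regular and contains no rank-one projection. For normal $T$ with $\dim\cS_T=3$, the vertices of $W^1(T)$ correspond to the sides of $C$. If there are at least five, apply Theorem \ref{theorem: polygons} and Proposition \ref{proposition: detectors}. Otherwise $\cS_T$ embeds in $\bC^4$, since every eigenvalue is a convex combination of the vertices.
\end{proof}

\begin{corollary}\label{corollary: SW}
Suppose that $T\in M_k$ and $\cS_T$ fails the LP; for example, $T=J_3$, or $T$ is the diagonal matrix of fifth roots of unity. Then there is $X\in\cB(\ell^2)$ with $W^n(\dot X)=W^n(T)$ for all $n$, such that no compact $K$ satisfies $W^n(X+K)=W^n(\dot X)$ for all $n$.
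\end{corollary}

\begin{proof}
By \cite[Proposition~7.4]{Ka14}, some ucp map $\varphi:\cS_T\to\cQ$ has no ucp lift to $\cB(\ell^2)$. The map $\psi(x)=\varphi(x)\oplus(x\otimes1)$ is a unital complete order embedding into $M_{k+1}(\cQ)\cong\cQ$. Choose $X$ with $\dot X=\psi(T)$. If $W^n(X+K)=W^n(T)$ for all $n$, then $T\mapsto X+K$ defines a ucp map on $\cS_T$ \cite{Ar72}. This map lifts $\psi$, so its first corner lifts $\varphi$, a contradiction.
\end{proof}

\begin{remark}
Problem 4.3 of \cite{Ha26} asks whether the dual of the nuclearity detector $\cS$ constructed there is a WEP detector. It is not. Since $\cB(\ell^2)$ has the WEP, a positive answer would make $\cS$ exact by (F2) and (F3), whereas \cite[Theorem~4.2]{Ha26} shows that $\cS$ is not exact. By Theorem \ref{theorem: small}, $\cS_{J_3}$ and its dual do form such a pair of three-dimensional detectors.
\end{remark}

The systems $\cS_T$ that Theorem \ref{theorem: dichotomy} does not cover are those for which $W^1(T)$ has curved boundary arcs and the supporting eigenvalue is multiple along all of them. The compression in Step 1 of Theorem \ref{theorem: curved} is then not onto, and that step does not apply.

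\begin{problem}\label{problem: regular}
Does Theorem \ref{theorem: dichotomy} hold for every three-dimensional operator subsystem of a matrix algebra?
\end{problem}

\end{document}
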